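\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{itheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}[1]{[#1]^{\infty}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of Coulon's theorem\\ on outer automorphisms of Burnside quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R.~Coulon used hyperbolic extensions to construct outer automorphisms of Burnside quotients of large odd exponent. We give a short proof of his theorem. It relies only on general facts about hyperbolic spaces, and quotes no small cancellation theorem and no result on Burnside groups.
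\end{abstract}

\tableofcontents

\section*{Introduction}

Given a group $H$, we write $H^n$ for the subgroup generated by the $n$-th powers in $H$. If $H$ is the free group $\mathbf F_m$, with $m\geq 2$, then $H/H^n$ is the free Burnside group $\mathbf B_m(n)$. P.S.~Novikov and S.I.~Adian showed that it is infinite when $n$ is odd and large \cite{NA68}. A.Yu.~Ol'shanski\u\i\ found a diagrammatic proof \cite{Ols82} and extended it to torsion-free hyperbolic groups \cite{Ols91}. T.~Delzant and M.~Gromov later obtained these results by iterating a geometric form of small cancellation \cite{DG08}. By running their construction inside a normal subgroup, R.~Coulon proved the following statement.

\begin{itheo}[Main Theorem, \cite{Cou13}]\label{main}
Let $G$ be a torsion-free hyperbolic group and $H$ a non-trivial finitely generated normal subgroup such that $F=G/H$ is torsion-free. There is an integer $n_0$ such that, for every odd $n\geq n_0$, the homomorphism $F\to\Out(H/H^n)$ induced by conjugation is injective.
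\end{itheo}

The condition $H\neq1$ is tacit in the 2010 preprint. It is necessary, as $G=F=\mathbf Z$ shows. The purpose of this paper is to give a simpler proof of Theorem~\ref{main}. The argument needs neither that $H$ is finitely generated nor that $F$ is torsion-free, and we carry it out in the following form.

\begin{itheo}\label{strong}
Let $G$ be a non-cyclic torsion-free hyperbolic group and $H$ a non-trivial normal subgroup. For every sufficiently large odd $n$, the centralizer of $H/H^n$ in $G/H^n$ is trivial.
\end{itheo}

The proof in \cite{Cou13} imports most of \cite{DG08}: the small cancellation theorem, which rests on a Cartan--Hadamard theorem, the lifting of quasi-convex subsets with their stabilizers, the estimate for overlaps of axes, the description of elementary and finite subgroups, and a formula for the Euler characteristic. This theory is developed in detail in \cite{Cou14}, and for normal subgroups and more general actions in \cite{Cou16}.

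We keep the scheme of \cite{DG08}, which is to cone off short axes, take a quotient, rescale and repeat. We also keep the idea of \cite{Cou13} of choosing the relations in $H$ while $G$ acts. Two changes let us dispense with all the results listed above.
\begin{itemize}
\item We work with arbitrary graphs, and we measure an angle at an apex by counting the geodesics needed to go around it. The small cancellation theorem that we need then has a short direct proof.
\item The induction keeps track of commutation, rather than of elementary subgroups. Commutation is a relation of length four, so it can be followed through a quotient by lifting a single path. The conclusion is carried along in the same way: two fixed elements of $H$ have trivial common centralizer at every step. We never have to show that the intermediate groups are hyperbolic or act properly, nor to list their finite subgroups.
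\end{itemize}

Several other ideas are borrowed, although we prove what we use. Our cones are truncations of the combinatorial horoballs of D.~Groves and J.F.~Manning, and Proposition~\ref{cone} adapts their isoperimetric argument \cite{GM08}. Rotating families go back to M.~Gromov, and windmills are due to F.~Dahmani, V.~Guirardel and D.~Osin \cite{DGO17}. Chains of large angles are used in \cite{BDD20}, and triangles are lifted by successive rotations in \cite{DHS21} and \cite{CM22}. Bounding overlaps by means of commutators is part of the method of \cite{DG08,Cou14}. The CSA property of the groups approximating $G/G^n$ is exploited by R.~Coulon and Z.~Sela in \cite{CS21}.

\paragraph{Outline of the paper.} Section~\ref{sec:aut} recalls what the main theorem gives for free Burnside groups. Section~\ref{sec:sc} contains the geometry and ends with the induction lemma. In Section~\ref{sec:proof} we iterate this lemma and prove both theorems.

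\section{Automorphisms of Burnside groups}\label{sec:aut}

\begin{coro}[\cite{Cou13}]
Let $m\geq3$.
\begin{itemize}
\item[(i)] If $\mathbf F_m\rtimes_\varphi\mathbf Z$ is hyperbolic, then $\varphi$ has infinite order in $\Out(\mathbf B_m(n))$ for all large odd $n$.
\item[(ii)] For all large odd $n$, the group $\mathbf F_2$ embeds in $\Out(\mathbf B_m(n))$.
\end{itemize}
\end{coro}

\begin{proof}
Apply Theorem~\ref{main} to $\mathbf F_m\rtimes_\varphi\mathbf Z$, and to one of the hyperbolic groups $\mathbf F_m\rtimes\mathbf F_2$ given by \cite[Th.~5.2]{BFH97}.
\end{proof}

\paragraph{Remark.} A group with infinitely many automorphisms is infinite. Thus any proof of Theorem~\ref{main} has to quote or to contain a solution of the Burnside problem for large odd exponents. The proof below contains one.

\section{Small cancellation theory}\label{sec:sc}

\subsection{Hyperbolic spaces}

All our spaces are connected simplicial graphs, not necessarily locally finite. A \emph{point} is a vertex, $|x-y|$ is the distance, $[x,y]$ is a geodesic, and $Y^{+t}$ is the closed $t$-neighbourhood of $Y$. Let $\delta$ be a positive integer. A graph is \emph{$\delta$-hyperbolic} if each side of a geodesic triangle lies in the $\delta$-neighbourhood of the other two. Each side of a geodesic $k$-gon then lies in the $(k-2)\delta$-neighbourhood of the others. A set $Y$ is \emph{$\alpha$-quasi-convex} if all geodesics with ends in $Y$ lie in $Y^{+\alpha}$.

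An isometry $g$ \emph{moves $x$ by} $|gx-x|$. We denote by $\Fix(S,t)$ the set of points that every element of $S$ moves by at most $t$. The \emph{stable length} of $g$ is $\len g=\lim_k|g^kx-x|/k$; it is at most $|gx-x|$ for every $x$. We call $g$ \emph{loxodromic} if $\len g>0$.

We use four general facts. In the last two, $c$ is a universal positive integer and the graph is $\delta$-hyperbolic.

\begin{itemize}
\item[(H1)] Hyperbolicity is invariant under quasi-isometry. It is equivalent to the existence of $\kappa$ such that every closed path of length $\ell$ bounds a van Kampen diagram with at most $\kappa\ell$ faces, each of perimeter at most $\kappa$. In each implication the new constant depends only on the given ones \cite[III.H.1.9, 2.7 and 2.9]{BH99}. After enlarging $\kappa$, we may require that the faces read simple cycles.

\item[(H2)] Given a family of non-empty $\alpha$-quasi-convex subsets of an $\alpha$-hyperbolic graph, add for each subset a vertex adjacent to all its points. The new graph is hyperbolic, with a constant depending only on $\alpha$. (This is \cite[Prop.~2.6]{KR14}, stated there for the quasi-isometric graph in which each subset is made complete.)

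\item[(H3)] A loxodromic isometry $u$ fixes exactly two points $u^-,u^+$ at infinity, and every isometry commuting with $u$ fixes both. To the pair $\{u^-,u^+\}$ is equivariantly attached an unbounded $c\delta$-quasi-convex set, its \emph{axis}. An isometry $g$ fixing $u^-$ and $u^+$ moves each point of the axis by at most $\len g+c\delta$.

\item[(H4)] If $S$ is a finite set of commuting isometries of stable length at most $t$, then $\Fix(S,t+c\delta)$ is non-empty.
\end{itemize}

For (H3), see \cite[Chap.~10]{CDP90} and \cite[Sec.~2]{Cou14}. One can take as axis the union of the $(1,c_0\delta)$-quasi-geodesics joining $u^-$ and $u^+$, for a large universal $c_0$. These lines are pairwise $O(\delta)$-close. Hence $g$ shifts each of them by some $\tau$ up to an error $O(\delta)$, and iterating gives $|\tau|\leq\len g+O(\delta)$. Fact (H4) is the commutative case of \cite[Th.~1.4]{BF21}, which gives the same conclusion for any finite set $S$ such that $\len s\leq t$ and $\len{ss'}\leq2t$ for all $s,s'\in S$.

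\begin{lemm}\label{convex}
In a $\delta$-hyperbolic graph, an isometry $g$ that moves $x$ and $y$ by at most $t$ moves every point of $[x,y]$ by at most $3t+4\delta$.
\end{lemm}

\begin{proof}
Let $p\in[x,y]$. The quadrilateral $x,y,gy,gx$ provides $q\in[x,y]$ with $|p-gq|\leq t+2\delta$. Comparing $|x-p|$ with $|gx-gq|=|x-q|$ gives $|p-q|\leq2t+2\delta$. Finally $|p-gp|\leq|p-gq|+|q-p|$.
\end{proof}

\subsection{The cone-off}

Let $(Y_v)_{v\in V}$ be a family of non-empty subsets of a graph $X$, and $\rho$ a positive integer. The \emph{cone} $C_v$ has vertex set $Y_v\times\{0,\dots,\rho\}$, with the level $Y_v\times\{\rho\}$ collapsed to a single point. This point is the \emph{apex}, and we denote it by $v$. Vertical edges join $(y,i)$ to $(y,i+1)$. For $i<\rho$, horizontal edges join $(y,i)$ to $(y',i)$ whenever $0<|y-y'|_X\leq4^i$. The \emph{cone-off} $\dot X$ of depth $\rho$ is obtained by attaching all the cones to $X$, with $(y,0)$ identified to $y$.

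Distinct apices are at least $2\rho$ apart. For $i<\rho$, the \emph{foot} of $(y,i)$ is $y$, and a point of $X$ is its own foot. The feet of two adjacent points are at most $4^\rho$ apart in $X$.

\begin{prop}\label{cone}
For every $\alpha$ there is $\delta$ with the following property. Suppose that $X$ is $\alpha$-hyperbolic, that each $Y_v$ is $\alpha$-quasi-convex, and that $\diam(Y_v^{+t}\cap Y_w^{+t})\leq\alpha t$ for all $v\neq w$ and all integers $t\geq1$. Then $\dot X$ is $\delta$-hyperbolic, whatever the depth $\rho$.
\end{prop}

\begin{proof}
We check the isoperimetric condition of (H1). The implied constants below depend only on $\alpha$.

Consider first a closed path of length $\ell\geq4$ in one cone, and look at its lowest level. Either it runs there along four consecutive horizontal edges, or it has a subpath made of a descending edge, at most three horizontal edges and an ascending edge. Using the next level, we can replace this subpath by at most three edges in the first case, and by at most one in the second. By induction, a closed path of length $\ell$ in a cone can be filled with at most $\ell$ faces of perimeter at most $7$.

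Let $\hat X$ be the cone-off of depth $1$. We claim that if $y,v,y'$ are consecutive points of a simple cycle of length $O(1)$ in $\hat X$, then $y$ and $y'$ are at distance $O(1)$ in $C_v$. Indeed, in the rest of the cycle, replace each passage through an apex by a geodesic of $X$. Together with $[y,y']$, this gives a polygon of $X$ with $O(1)$ sides. So $[y,y']$ is covered by the $O(1)$-neighbourhoods of $O(1)$ points and of $O(1)$ sets $Y_w$ with $w\neq v$. Since $[y,y']\subset Y_v^{+\alpha}$, each of them covers a part of diameter $O(1)$. Hence $|y-y'|_X=O(1)$, and the claim follows.

Now let $\gamma$ be a closed path of length $\ell$ in $\dot X$, not contained in a cone. Replace each of its excursions outside $X$ by two edges through the corresponding apex. We get a closed path $\hat\gamma$ of length at most $\ell$ in $\hat X$. By (H2) and (H1), it bounds a diagram with $O(\ell)$ faces, which read simple cycles of length $O(1)$.

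Consider a vertex of this diagram labelled by an apex $v$. Across each corner $y,v,y'$ at this vertex, draw a path of $C_v$ from $y$ to $y'$. For the corner of a face, take a path of length $O(1)$, given by the claim. For a corner of the exterior region, take the original excursion of $\gamma$. Then erase the vertex and its edges. When this has been done at every such vertex, we have a diagram in $\dot X$ with boundary $\gamma$. The old faces still have perimeter $O(1)$. The new faces are closed paths in cones, of total length $O(\ell)$, and we fill them as in the first step.
\end{proof}

\subsection{Small cancellation theorem}

In this subsection $\dot X$ is any $\delta$-hyperbolic graph with an action of a group $G$, and $V$ is a $G$-invariant set of points, called apices. For each $v\in V$ we are given a subgroup $R_v$ fixing $v$, with $R_{gv}=gR_vg^{-1}$ for all $g\in G$. Let $N$ be the normal subgroup that they generate.

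\begin{theo}\label{sc}
Suppose that distinct apices are more than $100\delta$ apart. Suppose also that for every point $y$, every $v\in V$ and every $s\in R_v\setminus\{1\}$, each path of length at most $90\delta$ from $y$ to $sy$ meets $V$. Then
\begin{itemize}
\item[(i)] for every point $x$ and every $k\in N\setminus\{1\}$, each geodesic $[x,kx]$ meets $V$;
\item[(ii)] the graph $\bar X=\dot X/N$ is $\delta$-hyperbolic.
\end{itemize}
\end{theo}

For $x,y\neq v$, let the \emph{angle} $\angle_v(x,y)$ be the least number of geodesics avoiding $v$ whose concatenation joins $x$ to $y$; it may be infinite. Angles are $G$-invariant and satisfy the triangle inequality. If $\angle_v(x,y)\geq5$, then every path from $x$ to $y$ made of at most four geodesics goes through $v$.

\begin{lemm}\label{angle}
If $x\neq v$ and $s\in R_v\setminus\{1\}$, then $\angle_v(x,sx)\geq10$.
\end{lemm}

\begin{proof}
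Consider a geodesic triangle $v,y,z$ whose side $[y,z]$ avoids $v$. Let $y'$ and $z'$ be the neighbours of $v$ on $[v,y]$ and $[v,z]$. We first join $y'$ to $z'$ by a path of length at most $10\delta$ avoiding $v$.

Starting from $y'$, follow $[v,y]$ until we reach $y$ or have made $\delta$ steps. In the latter case, move to another side of the triangle in at most $\delta$ further steps. This path avoids $v$ and ends on $[v,z]\cup[y,z]$, within $2\delta+1$ of $v$. If it ends on $[v,z]$, we return to $z'$ along this side. Otherwise we do the same from $z'$. In the remaining case both paths end on $[y,z]$, and we connect them along this side. The total length is at most $8\delta+2$.

Suppose now that $\angle_v(x,sx)\leq9$. Apply this construction to nine successive triangles, choosing $[v,sx]=s[v,x]$. We obtain a path of length at most $90\delta$ which avoids $v$ and joins a neighbour $x'$ of $v$ to $sx'$. It is too short to reach another apex, contrary to the hypothesis.
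\end{proof}

\begin{lemm}\label{chain}
Let $v_0,\dots,v_{m+1}$ be points, any two consecutive ones being distinct. Suppose that $v_j\in V$ and $\angle_{v_j}(v_{j-1},v_{j+1})\geq7$ for $1\leq j\leq m$. Then for all $i<j<l$ we have $v_j\neq v_i,v_l$ and $\angle_{v_j}(v_i,v_l)\geq5$. In particular, every geodesic $[v_0,v_{m+1}]$ visits $v_1,\dots,v_m$ in this order.
\end{lemm}

\begin{proof}
We use induction on $l-i$. If $i<j-1$, the induction hypothesis shows that $[v_i,v_j]$ goes through $v_{j-1}$, and its part from $v_i$ to $v_{j-1}$ avoids $v_j$. So in all cases $v_i\neq v_j$ and $\angle_{v_j}(v_i,v_{j-1})\leq1$. Likewise $v_l\neq v_j$ and $\angle_{v_j}(v_{j+1},v_l)\leq1$. The triangle inequality concludes.
\end{proof}

Fix a point $x\notin V$. A \emph{reduction} replaces an element $k\in N$ by $sk$, where $s\in R_v$ and $\angle_v(x,kx)\geq5$. We call $k$ \emph{reducible} if a finite sequence of reductions takes it to $1$.

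\begin{lemm}\label{windmill}
Every element of $N$ is reducible.
\end{lemm}

\begin{proof}
For a set $W$, let $K_W$ be the group generated by the $R_v$ with $v\in V\cap W$. Call $W$ a \emph{windmill} if
\begin{itemize}
\item $W$ contains $x$, is $2\delta$-quasi-convex and is $K_W$-invariant;
\item every apex on a geodesic with ends in $W$ belongs to $W$;
\item every element of $K_W$ is reducible.
\end{itemize}
The set $\{x\}$ is a windmill. It is therefore enough to construct, from a windmill $W$, a windmill containing $W^{+1}$.

Let $P$ be the set of apices in $W^{+6\delta}\setminus W$. Let $U$ be the union of $W$ and of all shortest paths from points of $P$ to $W$. Both $P$ and $U$ are $K_W$-invariant. As apices are far apart, every apex of $U^{+6\delta}$ lies in $W\cup P$, and each of the added paths contains no apex except its origin. Any two points of $U$ are joined by three geodesics, possibly constant: a terminal part of an added path, a geodesic with ends in $W$, and another such terminal part run backwards. It follows that $U$ is $4\delta$-quasi-convex and that
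\begin{equation}\label{three}
\angle_p(y,z)\leq3\qquad\text{for all }p\in P\text{ and }y,z\in U\setminus\{p\}.
\end{equation}

Let $p_0,\dots,p_{m+1}$ be points of $U$, any two consecutive ones being distinct. Suppose that $p_j\in P$ and $s_j\in R_{p_j}\setminus\{1\}$ for $1\leq j\leq m$. Put $v_0=p_0$ and $v_j=s_1\cdots s_{j-1}p_j$ for $1\leq j\leq m+1$. Note that $v_j$ and $v_{j+1}$ are distinct points of $s_1\cdots s_jU$. By Lemma~\ref{angle} and (\ref{three}),
\[
\angle_{v_j}(v_{j-1},v_{j+1})=\angle_{p_j}(p_{j-1},s_jp_{j+1})\geq10-3 .
\]
So Lemma~\ref{chain} applies to every such sequence. We use it twice.

Let $K$ be the group generated by $K_W$ and the $R_p$, $p\in P$. Since $K_W$ preserves $P$, each $k\in K$ can be written $s_1\cdots s_mk_0$ with $s_j\in R_{p_j}$, $p_j\in P$ and $k_0\in K_W$. Choose $m$ minimal, so that $s_j\neq1$ and $p_j\neq p_{j+1}$. If $m\geq1$, take $p_0=x$ and $p_{m+1}=k_0x$. We get $\angle_{p_1}(x,kx)\geq5$, so passing from $k$ to $s_1^{-1}k$ is a reduction. By induction on $m$, every element of $K$ is reducible.

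Next, consider two points of $KU$. After translating both by an element of $K$, we can write them as $p_0$ and $s_1\cdots s_mp_{m+1}$, with $p_0,p_{m+1}\in U$, $s_j\in R_{p_j}$ and $p_j\in P$. Make these choices with $m$ minimal. If $m\geq1$, then all $s_j$ are non-trivial and $p_j\neq p_{j+1}$ for $0\leq j\leq m$. By Lemma~\ref{chain}, any geodesic between our two points splits into pieces, each having both ends in one translate of $U$. Hence $KU$ is $4\delta$-quasi-convex.

Put $W'=(KU)^{+4\delta}$. Any two of its points are joined by three geodesics inside $W'$, so $W'$ is $2\delta$-quasi-convex. The apices of $(W')^{+2\delta}=K(U^{+6\delta})$ are the $K$-translates of those of $W\cup P$. Thus they belong to $W'$, and $K_{W'}=K$. So $W'$ is the required windmill.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sc}]
Point (i) is trivial if $x\in V$. Otherwise it holds because $k$ admits a reduction.

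For (ii), observe that paths of $\bar X$ lift to $\dot X$, and that any lift of a geodesic is a geodesic. View a non-constant geodesic triangle of $\bar X$ as a closed path based at a point which is not the image of an apex. It lifts to a path from some $x\notin V$ to $kx$, with $k\in N$, made of at most four geodesics. If $k$ reduces to $sk$ at the apex $v$, this path goes through $v$. Applying $s$ to the part after $v$ gives another lift, from $x$ to $skx$. By Lemma~\ref{windmill}, we eventually reach a closed lift. It is a geodesic triangle of $\dot X$, and the projection to $\bar X$ does not increase distances.
\end{proof}

\subsection{Rescaling}

\begin{defi}
For an element $u$ of a group $H$, let $M(u)$ be the set of all $h\in H$ such that $huh^{-1}$ commutes with $u$. We say that $u$ is \emph{separated} if the elements of $M(u)$ commute pairwise.
\end{defi}

Note that $M(u)$ contains the centralizer of $u$. The groups in which all non-trivial elements are separated are known as CSA groups.

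Given a graph $X$ and a positive integer $A$, let $X^{(A)}$ be the graph obtained by joining any two distinct points at distance at most $A$. Its metric is $\lceil|x-y|/A\rceil$, so stable lengths are divided by $A$. By (H1), there is a \emph{universal} integer $\delta_0$ such that $X^{(A)}$ is $\delta_0$-hyperbolic whenever $X$ is $\delta$-hyperbolic and $A\geq\delta$.

\begin{lemm}\label{rescale}
Let $H$ act on a $\delta$-hyperbolic graph $X$, and let $A>2\delta$. Suppose that
\begin{itemize}
\item[(a)] $\diam\Fix(\{g,h\},40\delta)<A$ whenever $g,h\in H$ do not commute;
\item[(b)] every $u\in H\setminus\{1\}$ with $\len u\leq40\delta$ is separated.
\end{itemize}
Then, in $X^{(A)}$, we have $\diam\Fix(\{g,h\},t)\leq40t$ for all non-commuting $g,h\in H$ and all integers $t\geq1$.
\end{lemm}

\begin{proof}
Put $T=tA$. Let $x_0,\dots,x_\ell$ be a geodesic of $X$ with $\ell\geq40T$, whose ends are moved by at most $T$ by $g$ and $h$. We have to show that $g$ and $h$ commute.

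Let $2T\leq j\leq\ell-2T$. In the quadrilateral $x_0,x_\ell,gx_\ell,gx_0$, the point $gx_j$ is more than $2\delta$ away from the two short sides. So it is within $2\delta$ of some $x_{f(j)}$, and $|f(j)-j|\leq T+2\delta\leq2T$. Put $\tau=f(2T)-2T$, so that $|\tau|\leq2T$. If $j\geq6T$, then $f(j)\geq f(2T)$, and therefore $f(j)-f(2T)$ differs from $j-2T$ by at most $4\delta$. This gives $|gx_j-x_{j+\tau}|\leq6\delta$. Consequently
\[
|g^{\pm1}x_j-x_{j\pm\tau}|\leq6\delta\qquad\text{for }8T\leq j\leq36T .
\]
The same holds for $h$, with its own shift.

Apply these estimates letter by letter to $u=ghg^{-1}h^{-1}$, to $gug^{-1}$ and to $huh^{-1}$. These words have at most six letters and the shifts cancel, so they move $x_{20T}$ and $x_{21T}$ by at most $36\delta$. By (a) they commute, which means that $g,h\in M(u)$. If $u\neq1$, then (b) forces $g$ and $h$ to commute. Hence $u=1$.
\end{proof}

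\subsection{An induction lemma}

\begin{defi}
Let $G$ act on a graph $X$, let $H$ be a normal subgroup of $G$, and let $a,b\in H$. We say that $(G,H,X,a,b)$ is \emph{$n$-admissible} if
\begin{itemize}
\item[(I1)] $X$ is $\delta_0$-hyperbolic;
\item[(I2)] every $h\in H$ satisfies $h^n=1$ or $\len h\geq1/\sqrt n$;
\item[(I3)] $\diam\Fix(\{g,h\},t)\leq40t$ for all non-commuting $g,h\in H$ and all integers $t\geq1$;
\item[(I4)] every non-trivial element of finite order of $H$ is separated in $H$;
\item[(I5)] $a$ and $b$ do not commute, their common centralizer in $G$ is trivial, and $\Fix(\{a,b\},1)$ is non-empty.
\end{itemize}
\end{defi}

We now fix the constants, all of which are universal. Let $\delta$ be given by Proposition~\ref{cone} for $\alpha=40(3+c\delta_0)$. Since $\delta$ does not depend on the depth, we may then put
\[
r=(40+c)\delta,\qquad\rho=20r,\qquad\Lambda=4^\rho,\qquad A=200r\Lambda .
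\]

\begin{lemm}[Induction lemma]\label{induction}
Let $n\geq A^4$ be odd and let $(G,H,X,a,b)$ be $n$-admissible. There are a normal subgroup $N$ of $G$ contained in $H^n$ and an action of $\bar G=G/N$ on a graph $X'$ such that $(\bar G,\bar H,X',\bar a,\bar b)$ is $n$-admissible, bars denoting images in $\bar G$. Moreover $\len{\bar g}_{X'}\leq\len g_X/A$ for all $g\in G$.
\end{lemm}

The proof occupies the rest of this section. The parity of $n$ is used only in its first step.

\begin{lemm}\label{abelian}
If $u\in H$ is loxodromic, the stabilizer of $\{u^-,u^+\}$ in $H$ is abelian. Every non-trivial element of $H$ is separated.
\end{lemm}

\begin{proof}
Let $h$ be in this stabilizer, so that $h^2$ fixes $u^-$ and $u^+$. If $h^n=1$, then $h$ is a power of $h^2$. Otherwise $h$ is loxodromic by (I2), and has the same fixed points as $h^2$. In both cases $h$ fixes $u^-$ and $u^+$. By (H3) its displacement is bounded on the axis, which is unbounded. So the stabilizer is abelian by (I3).

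If $huh^{-1}$ commutes with $u$, these two elements have the same fixed points. Hence $M(u)$ lies in the stabilizer, and $u$ is separated. The non-loxodromic elements are covered by (I2) and (I4).
\end{proof}

\paragraph{The quotient.} Let $V$ be the set of pairs $\{u^-,u^+\}$, where $u\in H$ and $0<\len u\leq1$. It is $G$-invariant because $H$ is normal. For $v\in V$, let $u_v$ be such an element, $Y_v$ the axis, and $E_v$ the stabilizer of $v$ in $H$. If $v\neq w$, then $u_v$ and $u_w$ do not commute. By (H3), $u_v$ moves the points of $Y_v^{+t}$ by at most $2t+1+c\delta_0$. So (I3) gives $\diam(Y_v^{+t}\cap Y_w^{+t})\leq\alpha t$. By Proposition~\ref{cone}, the cone-off $\dot X$ of depth $\rho$ is $\delta$-hyperbolic. The action of $G$ extends to $\dot X$ and commutes with taking feet.

Since $E_v$ is abelian, $R_v=\{h^n : h\in E_v\}$ is a subgroup. By (I2), each $s\in R_v\setminus\{1\}$ satisfies $\len s_X\geq\sqrt n>90\delta\Lambda$. Taking feet, we see that a path from $y$ to $sy$ avoiding $V$ has length greater than $90\delta$. Hence Theorem~\ref{sc} applies. The subgroup $N$ generated by the $R_v$ lies in $H^n$, and $\bar G$ acts on the $\delta$-hyperbolic graph $\bar X=\dot X/N$. Every preimage of an element of $\bar H$ lies in $H$.

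The images of the apices in $\bar X$ are again called apices; they are at least $2\rho=40r$ apart. A point of $\dot X$ or $\bar X$ is \emph{remote} if it is more than $10r$ away from every apex. A point of $\dot X$ is remote if and only if its image is. We have the following properties.
\begin{itemize}
\item[(P1)] An element of $N$ that moves a remote point by at most $20r$ is trivial, by Theorem~\ref{sc}(i).
\item[(P2)] An element of $G$ or $\bar G$ that moves a point by at most $4r$ fixes every apex within $11r$ of this point, since it moves such an apex by less than $40r$.
\item[(P3)] If $g\in G$ moves a remote point by at most $4r$, it moves its foot by at most $4r\Lambda$ in $X$.
\item[(P4)] The stabilizer in $\bar H$ of an apex $\bar v$ is the image of $E_v$. So it is abelian, of exponent dividing $n$.
\end{itemize}

Say that a path of $\bar X$ is \emph{good} for $\bar g\in\bar G$ if its points are remote and $\bar g$ moves each of them by at most $4r$.

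\begin{lemm}\label{lift}
\begin{itemize}
\item[(i)] Let $\bar S\subset\bar G$ have no common fixed apex. Every geodesic with ends in $\Fix(\bar S,r)$ is good for all elements of $\bar S$.
\item[(ii)] Let $\gamma$ be a lift of a path which is good for $\bar g$. Exactly one preimage of $\bar g$ moves the origin of $\gamma$ by at most $4r$, and it moves every point of $\gamma$ by at most $4r$.
\end{itemize}
\end{lemm}

\begin{proof}
Point (i) follows from Lemma~\ref{convex} and (P2). For (ii), each point $p$ of $\gamma$ is moved by at most $4r$ by some preimage $g_p$ of $\bar g$, which is unique by (P1). If $p$ and $q$ are adjacent, then $g_p^{-1}g_q\in N$ moves $p$ by at most $8r+2$. So $g_p=g_q$, again by (P1).
\end{proof}

\paragraph{Properties of $\bar G$ and $\bar X$.} The next four lemmas correspond to (I2)--(I5).

\begin{lemm}\label{inj}
If $\bar h\in\bar H$ and $\len{\bar h}_{\bar X}\leq1/A$, then $\bar h^n=1$.
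\end{lemm}

\begin{proof}
By (H4), there is a point $\bar x$ that $\bar h,\bar h^2,\dots,\bar h^A$ all move by at most $r$. If $\bar x$ is not remote, we conclude by (P2) and (P4). Otherwise, let $x$ be a lift of $\bar x$, and let $h_i$ be a preimage of $\bar h^i$ moving $x$ by at most $r$. Put $h=h_1$. By (P1) we have $h_{i+1}=h_ih$, so $h_A=h^A$. Now (P3) gives $A\len h_X\leq4r\Lambda$, whence $\len h_X\leq1$. If $h$ is loxodromic, then $h^n$ belongs to some $R_v$. If not, $h^n=1$ by (I2).
\end{proof}

\begin{lemm}\label{overlap}
If $\bar g,\bar h\in\bar H$ do not commute, then $\diam\Fix(\{\bar g,\bar h\},r)<A$.
\end{lemm}

\begin{proof}
By (P4), $\bar g$ and $\bar h$ have no common fixed apex. Lift a geodesic with ends in $\Fix(\{\bar g,\bar h\},r)$ to a geodesic $[x,y]$ of $\dot X$. By Lemma~\ref{lift}, the points $x,y$ are remote, and there are preimages $g,h$ that move both by at most $4r$. These preimages do not commute. By (P3) and (I3), the feet of $x$ and $y$ are at most $160r\Lambda$ apart. Thus $|x-y|\leq160r\Lambda+2\rho<A$.
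\end{proof}

\begin{lemm}\label{csa}
Every $\bar u\in\bar H\setminus\{1\}$ with $\len{\bar u}_{\bar X}\leq40\delta$ is separated in $\bar H$.
\end{lemm}

\begin{proof}
\emph{First case: $\bar u$ fixes an apex $\bar v$.} We show that it fixes no other. If it does, let $\bar w$ be another fixed apex, as close to $\bar v$ as possible. By Lemma~\ref{convex}, $\bar u$ moves the points of $[\bar v,\bar w]$ by at most $4r$. Remove from this geodesic the points within $10r$ of its ends. What remains is good for $\bar u$: by (P2), an apex within $10r$ of it would be a fixed apex, distinct from $\bar v$ and closer to $\bar v$ than $\bar w$ is.

Lift the geodesic to $[v,w]$. By Lemma~\ref{lift}(ii) and (P2), some preimage $u$ of $\bar u$ fixes both $v$ and $w$. Then $u$ lies in the abelian groups $E_v$ and $E_w$, so $M(u)$ contains the non-commuting elements $u_v$ and $u_w$. This contradicts Lemma~\ref{abelian}.

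Now let $\bar h\in M(\bar u)$. The only apex fixed by $\bar h\bar u\bar h^{-1}$ is $\bar h\bar v$. But this element commutes with $\bar u$, so it fixes $\bar v$. Hence $\bar h\bar v=\bar v$, and we conclude by (P4).

\emph{Second case: $\bar u$ fixes no apex.} By (H4), there are a preimage $u$ of $\bar u$ and a point $x$ that $u$ moves by at most $r$. Lemma~\ref{lift}, applied to geodesics issued from $\bar x$, shows that every point of $\Fix(\bar u,r)$ has a remote lift in $\Fix(u,4r)$.

Let $\bar h\in M(\bar u)$. By (H4), there is a point $\bar y$ that both $\bar u$ and $\bar h\bar u\bar h^{-1}$ move by at most $r$. Thus $\bar y$ and $\bar h^{-1}\bar y$ have remote lifts $y$ and $z$ in $\Fix(u,4r)$. Choose a preimage $h$ of $\bar h$ with $hz=y$. Both $u$ and $huh^{-1}$ move $y$ by at most $4r$. Their commutator lies in $N$ and moves $y$ by at most $16r$, so it is trivial by (P1). Therefore $M(\bar u)$ is contained in the image of $M(u)$, and we conclude by Lemma~\ref{abelian}.
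\end{proof}

\begin{lemm}\label{centralizer}
The elements $\bar a$ and $\bar b$ do not commute, and their common centralizer in $\bar G$ is trivial.
\end{lemm}

\begin{proof}
Let $o\in X$ be a point that $a$ and $b$ move by at most $1$. It is remote, so by (P1) the commutator of $a$ and $b$ is not in $N$. By (P4), $\bar a$ and $\bar b$ then have no common fixed apex.

Suppose that $\bar g$ commutes with both. Then $\bar g\bar o\in\Fix(\{\bar a,\bar b\},1)$. A geodesic $[\bar o,\bar g\bar o]$ lifts to a path from $o$ to $go$, for some preimage $g$ of $\bar g$. By Lemma~\ref{lift}, $a$ and $b$ move $go$ by at most $4r$. So $a^{-1}g^{-1}ag\in N$ moves $o$ by at most $4r+1$, and is trivial by (P1). In the same way $g$ commutes with $b$. Hence $g=1$ by (I5).
\end{proof}

\begin{proof}[End of the proof of Lemma~\ref{induction}]
Put $X'=\bar X^{(A)}$. It satisfies (I1), since $A\geq\delta$. By Lemma~\ref{inj}, if $\bar h\in\bar H$ and $\bar h^n\neq1$, then $\len{\bar h}_{X'}>1/A^2\geq1/\sqrt n$; this is (I2). Lemmas~\ref{overlap} and~\ref{csa} give the two hypotheses of Lemma~\ref{rescale}, hence (I3). Lemma~\ref{csa} also gives (I4). Finally, the maps $X\to\dot X\to\bar X$ do not increase distances. This yields the bound on stable lengths and, with Lemma~\ref{centralizer}, property (I5).
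\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin with Theorem~\ref{strong}. Let $G$ and $H$ be as in its statement. Let $X$ be the Cayley graph of $G$ for a finite generating set, and $\delta'$ a hyperbolicity constant of $X$.

\paragraph{Initialization.} We use two classical properties of torsion-free hyperbolic groups: the stable lengths of the non-trivial elements have a positive lower bound, and for $u\neq1$ the stabilizer of $\{u^-,u^+\}$ is cyclic (see \cite[III.$\Gamma$.3]{BH99} and \cite[Chap.~10]{CDP90}). This stabilizer contains every $g\in G$ such that $gug^{-1}$ commutes with $u$. Hence all non-trivial elements are separated, and two non-commuting elements have trivial common centralizer. Choose $a\in H\setminus\{1\}$. As $G$ is not cyclic, some conjugate $b\in H$ of $a$ does not commute with $a$.

Suppose that $g,h\in H$ do not commute. The map $x\mapsto(x^{-1}gx,x^{-1}hx)$ is injective, and it sends $\Fix(\{g,h\},40\delta')$ into the finite set of pairs of elements of length at most $40\delta'$. So the sets $\Fix(\{g,h\},40\delta')$ are finite, and there are finitely many of them up to translation. Let $A'$ be an integer larger than their diameters, than $2\delta'$, and than the lengths of $a$ and $b$. Put $X_0=X^{(A')}$.

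Then $(G,H,X_0,a,b)$ satisfies (I1), (I4) and (I5) by construction, and (I3) by Lemma~\ref{rescale}. Choose $n_0\geq A^4$ so that $\len h_{X_0}\geq1/\sqrt{n_0}$ for all $h\neq1$. Fix an odd integer $n\geq n_0$. Our tuple is $n$-admissible.

\paragraph{Induction.} Applying Lemma~\ref{induction} repeatedly, we obtain normal subgroups
\[
1=N_0\subset N_1\subset N_2\subset\dots\subset H^n
\]
of $G$, and graphs $X_k$, such that $G/N_k$, $H/N_k$, $X_k$ and the images of $a,b$ form an $n$-admissible tuple.

Let $h\in H$. Its stable length on $X_k$ is at most $A^{-k}\len h_{X_0}$, which is less than $1/\sqrt n$ for large $k$. By (I2), $h^n$ then belongs to $N_k$. Consequently $H^n=\bigcup_kN_k$.

Let $g\in G$ centralize $H$ modulo $H^n$. Its commutators with $a$ and with $b$ lie in some $N_k$. By (I5), $g\in N_k\subset H^n$. This proves Theorem~\ref{strong}.\qed

\paragraph{End of the proof of the main theorem.} If $G$ is cyclic, then $F$ is finite and torsion-free, hence trivial, and there is nothing to prove. Otherwise take $n$ as in Theorem~\ref{strong}. Suppose that $g\in G$ acts on $H/H^n$ as the conjugation by some $h\in H$. Then $h^{-1}g$ centralizes $H/H^n$, so it belongs to $H^n$. Thus $g\in H$, and $F\to\Out(H/H^n)$ is injective.\qed

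\end{document}
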